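\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\kk}{\Bbbk}
\newcommand{\N}{\mathbb{N}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\lf}{\mathrm{left}}
\newcommand{\rt}{\mathrm{right}}
\newcommand{\tr}{\mathrm{trans}}
\newcommand{\id}{\mathrm{id}}
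\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cop}{\mathrm{cop}}
\newcommand{\trd}{\operatorname{trd}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[Universal quantum semigroupoids and groupoids]{Universal quantum semigroupoids and groupoids\\ of arbitrary graded algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huang, Walton, Wicks, and Won proved that the universal quantum linear semigroupoids (UQSGds) of a path algebra $\kk Q$ exist and are isomorphic to Hayashi's face algebra $\fH(Q)$. We settle the existence problem for every locally finite graded algebra $A$ over any field, both for UQSGds and for their weak Hopf analogues (UQGds), and we give presentations. The one-sided objects exist if and only if $A_0$ is commutative and separable. The transposed objects also exist over noncommutative bases, which answers a question of Etingof. We then show that the three UQGds of $\kk Q$ are a single weak Hopf algebra $\fG(Q)$, and we compute the kernel of $\fH(Q)\to\fG(Q)$. This map is injective if and only if all components of the separated graph of $Q$ have the same Coxeter number.
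\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The aim of this work is to decide which graded algebras have a universally coacting weak bialgebra or weak Hopf algebra, and to compute these objects. For connected algebras they are Manin's universal quantum semigroups and groups \cite{Manin}. The non-connected theory is due to Huang, Walton, Wicks, and Won \cite{HWWW}. Throughout, $\kk$ is an arbitrary field, $\otimes$ means $\otimes_\kk$, and weak bialgebras are nonzero.

\begin{hypothesis}[$A$, $R$]\label{hyp:A}
Let $A=\bigoplus_{n\in\N}A_n$ be a nonzero graded $\kk$-algebra with $\dim_\kk A_n<\infty$ for all $n$, and put $R=A_0$. We assume nothing about $R$, or about generators and relations of $A$. A \emph{coaction} on $A$ is a comodule algebra structure that preserves the grading.
\end{hypothesis}

\begin{notation}[$Q$, $\kk Q$, $\fH(Q)$]
Let $Q=(Q_0,Q_1,s,t)$ be a finite quiver, and let $Q_n$ be its set of paths of length $n$, read from left to right. The trivial path at $i$ is $e_i$. Hayashi's face algebra $\fH(Q)$ \cite{Hay96} has a basis of elements $x_{a,b}$, where $a,b$ are paths of equal length. The product $x_{a,b}x_{a',b'}$ is $x_{aa',bb'}$ if both concatenations exist, and is zero otherwise. Moreover, $\Delta(x_{a,b})=\sum_c x_{a,c}\otimes x_{c,b}$ and $\ep(x_{a,b})=\delta_{a,b}$.
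\end{notation}

We recall the universal objects of \cite{HWWW}. Here, $H_s$ and $H_t$ are the counital subalgebras of a weak bialgebra $H$.

\begin{definition}[$\cO^{\lf}$, $\cO^{\rt}$, $\cO^{\tr}_\beta$, $\cG^{\lf}$, $\cG^{\rt}$, $\cG^{\tr}_\beta$]\label{def:univ}
A left (resp., right) coaction of $H$ on $A$ is \emph{base preserving} if $A_0\cong H_t$ (resp., $A_0\cong H_s$) as comodule algebras.
\begin{enumerate}[(a)]
\item The \emph{left UQSGd} $\cO^{\lf}(A)$ is a weak bialgebra with a base preserving left coaction on $A$, from which every such coaction arises through a unique weak bialgebra map. The \emph{right UQSGd} $\cO^{\rt}(A)$ is defined likewise.
\item Let $0\in D\subseteq\N$, and let $\beta=(\beta_n)_{n\in D}$ be nondegenerate bilinear forms on the spaces $A_n$. A left and a right coaction of $H$ are \emph{$\beta$-transposed} if
\begin{equation}\label{eq:transposed}
a_{[-1]}\,\beta_n(a_{[0]},b)=\beta_n(a,b_{[0]})\,b_{[1]}\qquad(a,b\in A_n,\ n\in D).
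\end{equation}
The \emph{transposed UQSGd} $\cO^{\tr}_\beta(A)$ is universal for $\beta$-transposed pairs of base preserving coactions.
\item Using weak Hopf algebras in place of weak bialgebras gives the \emph{universal quantum linear groupoids} (UQGds) $\cG^{\lf}(A)$, $\cG^{\rt}(A)$, and $\cG^{\tr}_\beta(A)$.
\end{enumerate}
\end{definition}

In \cite{HWWW}, transposition is defined by bases, that is, by the forms making these bases orthonormal. For $A=\kk Q/I$ with $I\subseteq \kk Q_{\ge2}$, we take $D=\{0,1\}$ with the vertices and the arrows orthonormal, as in \cite[Hypothesis~4.1]{HWWW}, and we omit $\beta$.

The main theorem of \cite{HWWW} says that the three UQSGds of $\kk Q$ exist and are isomorphic to $\fH(Q)$ \cite[Theorem~1.8]{HWWW}. That paper also treats quadratic quotients of $\kk Q$ and remarks on $N$-homogeneous ones. For other quotients, its results assume existence \cite[Proposition~1.9]{HWWW}, and the construction of UQGds is left open. Later work has studied the ring theory of $\fH(Q)$ \cite{CW} and its deformations \cite{GS}. Our first result solves the existence problem.

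\begin{theorem}\label{thm:exist}
Take $A$ as in Hypothesis~\ref{hyp:A}.
\begin{enumerate}[(a),font=\upshape]
\item Each of $\cO^{\lf}(A)$, $\cO^{\rt}(A)$, $\cG^{\lf}(A)$, $\cG^{\rt}(A)$ exists if and only if $A_0$ is commutative and separable.
\item Let $A_0$ be separable. Every base preserving coaction determines a normalized Frobenius form on $A_0$ \textup{[Definition~\ref{def:frob}]}, called its type. For each such form $\phi$, there are universal objects $\cO^{\lf}_\phi(A)$, $\cO^{\rt}_\phi(A)$, $\cG^{\lf}_\phi(A)$, $\cG^{\rt}_\phi(A)$ for the coactions of type $\phi$.
\item Each of $\cO^{\tr}_\beta(A)$ and $\cG^{\tr}_\beta(A)$ exists if and only if $\beta$ is admissible \textup{[Definition~\ref{def:adm}]}. Admissible forms exist, for every $D$, if $A_0$ is separable and has an anti-automorphism fixing its center pointwise. This includes all commutative separable algebras and all products of matrix algebras over $\kk$.
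\end{enumerate}
\end{theorem}

All of these objects come with presentations [Propositions~\ref{prop:left}, \ref{prop:trans}, \ref{prop:envelope}]. They are built from a face algebra $\fH_\phi(V)$ attached to an $R$-bimodule $V$ [Definition~\ref{def:face}]. We single out two cases. For subspaces $U,U'\subseteq\kk Q_n$, let $x_{U,U'}$ be the image of $U\otimes U'$ under $a\otimes b\mapsto x_{a,b}$, and let $U^\perp$ be the orthogonal space of $U$ when paths are orthonormal.

\begin{theorem}\label{thm:compute}
\begin{enumerate}[(a),font=\upshape]
\item Let $A=T_R(V)$, for a finite-dimensional bimodule $V$ over a separable algebra $R$. Then $\cO^{\lf}_\phi(A)\cong\fH_\phi(V)$. If $\beta=(\beta_0,\beta_1)$ is admissible and $\phi=\beta_0(-,1)$ is normalized, then for $\psi=\beta_0(1,-)$ we have
\[\cO^{\lf}_\phi(A)\cong\cO^{\rt}_\psi(A)\cong\cO^{\tr}_\beta(A)\cong\fH_\phi(V).\]
\item Let $I\subseteq\kk Q_{\ge2}$ be any graded ideal. Then $\cO^*(\kk Q/I)\cong\fH(Q)/\cI^*$, where
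\[\cI^{\lf}=(x_{I_n,I_n^\perp})_{n\ge2},\qquad \cI^{\rt}=(x_{I_n^\perp,I_n})_{n\ge2},\qquad \cI^{\tr}=\cI^{\lf}+\cI^{\rt}.\]
In each of the three cases, $\cO^*(\kk Q/I)\cong\fH(Q)$ if and only if $I=0$ or $I=\kk Q_{\ge N}$ for some $N$.
\end{enumerate}
\end{theorem}

Either part contains \cite[Theorem~1.8]{HWWW}. Theorems~\ref{thm:exist}(c) and~\ref{thm:compute}(a) answer Etingof's question on removing the commutativity of $A_0$ \cite[Question~3.12]{HWWW}. The next result answers \cite[Question~6.4(2)]{HWWW} and proves \cite[Conjecture~1.6]{HWWW}, which is a variant of a statement of Hayashi \cite[Proposition~2.1]{Hay99}. Pfeiffer had obtained part (b) for the face algebras reconstructed from fusion categories \cite{Pf}.

\begin{proposition}\label{prop:general}
Let $B$ be a weak bialgebra.
\begin{enumerate}[(a),font=\upshape]
\item $B$ has a weak Hopf envelope, that is, a universal weak bialgebra map to a weak Hopf algebra.
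\item If $B$ is a finitely generated algebra and $B_t\cong\kk^n$, then $B$ is a weak bialgebra quotient of $\fH(Q)$ for a finite quiver $Q$. In particular, this holds if $\kk$ is algebraically closed, $B$ is finite-dimensional, and $B_t$ is commutative.
\end{enumerate}
\end{proposition}

We come now to the weak Hopf version of \cite[Theorem~1.8]{HWWW}. One might expect $\fH(Q)$ to embed in the UQGd of $\kk Q$, as $\cO(\mathrm{Mat}_n)$ embeds in $\cO(\mathrm{GL}_n)$. This can fail, and the failure is governed by the ADE classification.

\begin{definition}[{$h(\Gamma)$, $Q[\sigma,\tau]$, uniform partition}]
The \emph{Coxeter number} $h(\Gamma)$ of a finite connected bipartite graph $\Gamma$, possibly with multiple edges, is $n+1$, $2n-2$, $12$, $18$, $30$ if $\Gamma$ is $A_n$, $D_n$, $E_6$, $E_7$, $E_8$, respectively. Otherwise it is $\infty$.

For $\sigma,\tau\subseteq Q_0$, let $Q[\sigma,\tau]$ be the bipartite graph whose sides are disjoint copies of $\sigma$ and $\tau$, with an edge from $s(p)$ to $t(p)$ for each arrow $p$ from $\sigma$ to $\tau$. We call $Q[Q_0,Q_0]$ the \emph{separated graph} of $Q$.

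A partition of $Q_0$ is \emph{uniform} if, for each ordered pair of classes $(\sigma,\tau)$, equal or not, the components of $Q[\sigma,\tau]$ share one Coxeter number. The \emph{color} of a path is the sequence of classes of its vertices.
\end{definition}

\begin{theorem}\label{thm:ADE}
Let $Q$ be a finite quiver.
\begin{enumerate}[(a),font=\upshape]
\item The three UQGds of $\kk Q$ are isomorphic to the weak Hopf algebra $\fG(Q)$ with relations \eqref{eq:R1}--\eqref{eq:R3}.
\item There is a unique coarsest uniform partition of $Q_0$. The kernel of the canonical map $\fH(Q)\to\fG(Q)$ is spanned by those $x_{a,b}$ for which $a$ and $b$ have different colors with respect to this partition.
\item $\fH(Q)$ embeds in a weak Hopf algebra if and only if all components of the separated graph of $Q$ have the same Coxeter number.
\end{enumerate}
\end{theorem}

The proof gives an algorithm for finding the partition. No effective description of the kernel of $\cO^{\lf}(A)\to\cG^{\lf}(A)$ is possible for general $A$, even if $A$ is connected and finitely presented [Proposition~\ref{prop:undecidable}].

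Our methods have several sources. The construction in Section~\ref{sec:face} is the coend of Tannaka theory; see \cite{Szl,McC,Pf}, and see Shimizu \cite{Shi} for a version with generators and relations over any base. We include proofs in the form that we need. Adjoining iterated duals goes back to Takeuchi \cite{Tak} and Manin \cite{Manin}. Weak Hopf envelopes are defined in \cite{BP}, and Hopf closures in the coquasitriangular setting are built in \cite{Hay98,Shi}. The connections in Section~\ref{sec:path} are a non-unitary variant of Ocneanu's \cite{Ocn}. Graphs and preprojective algebras are related to module categories over quantum $\mathrm{SL}_2$ in \cite{EO,MOV}, and objects formed from iterated duals, like those in Lemma~\ref{lem:split}, are studied in \cite{CE}.

Section~\ref{sec:prelim} contains preliminaries. We construct the UQSGds in Section~\ref{sec:universal} and prove Theorem~\ref{thm:compute} in Section~\ref{sec:quotients}. Section~\ref{sec:Hopf} treats UQGds and completes the proofs of Theorem~\ref{thm:exist} and Proposition~\ref{prop:general}. Theorem~\ref{thm:ADE} is proved in Section~\ref{sec:path}, and Section~\ref{sec:further} discusses what lies beyond it.

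\section{Preliminaries}\label{sec:prelim}

In this section, we discuss Frobenius forms [Section~\ref{sec:frob}], corepresentations of weak bialgebras [Section~\ref{sec:wba}], and face algebras of bimodules [Section~\ref{sec:face}]. Bimodules are finite-dimensional, $M^*$ is the $\kk$-linear dual of $M$, and $\{m_k^*\}$ is the basis dual to a basis $\{m_k\}$. We identify $R\otimes_RM$ and $M\otimes_RR$ with $M$.

\subsection{Frobenius forms}\label{sec:frob}

\begin{definition}[$\phi$, $u_i$, $v_i$]\label{def:frob}
A \emph{Frobenius form} on a finite-dimensional algebra $R$ is an element $\phi\in R^*$ for which there is a tensor $\sum_iu_i\otimes v_i\in R\otimes R$, necessarily unique, with
\[\textstyle\sum_i\phi(ru_i)v_i=r=\sum_iu_i\phi(v_ir)\qquad(r\in R).\]
It follows that $\sum_i ru_i\otimes v_i=\sum_iu_i\otimes v_ir$. We call $\phi$ \emph{normalized} if $\sum_iu_iv_i=1$.
\end{definition}

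The first statement below is known \cite{KS}.

\begin{lemma}\label{lem:forms}
The algebra $R$ has a normalized Frobenius form if and only if it is separable. It has exactly one if and only if it is also commutative.
\end{lemma}

\begin{proof}
If $\phi$ is normalized, then $\sum u_i\otimes v_i$ is a separability idempotent. Conversely, let $R$ be separable. Treating the simple factors separately, we may assume that $R=\mathrm{Mat}_n(E)$ for a division algebra $E$ with center $Z$. Let $\trd:R\to Z$ be the reduced trace. Then $\phi_0=\mathrm{Tr}_{Z/\kk}\circ\trd$ is a Frobenius form, and its tensor $\sum a_i\otimes b_i$ satisfies $\sum a_ixb_i=\trd(x)$. Indeed, over $\bar\kk$ this is an identity for matrix units. The Frobenius forms are the maps $x\mapsto\phi_0(xw^{-1})$ for units $w$, with tensors $\sum a_iw\otimes b_i$. So the normalized ones correspond to the units $w$ with $\trd(w)=1$.

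Such a unit exists, because the units span $R$ and $\trd$ is a nonzero $Z$-linear map. It is unique if $R=Z$. Suppose that $R\ne Z$ and that $w$ is unique. Then $w$ commutes with all units, so it is central. If $n\geq 2$, then $w+E_{12}$ is a second solution. If $n=1$, then so is $w+x$ for any nonzero $x\in\ker(\trd)$. This is a contradiction.
\end{proof}

For the rest of the section, fix $R$ and a normalized Frobenius form $\phi$. For $R$-bimodules $M$ and $N$, the projection $M\otimes N\to M\otimes_RN$ has the section
\[\textstyle\nabla(m\otimes_Rn)=\sum_imu_i\otimes v_in.\]
For $f\in M^*$ and $g\in N^*$, put $f*g=(f\otimes g)\nabla\in(M\otimes_RN)^*$. This product is associative with unit $\phi$. Thus $R^*$ is an algebra and $M^*$ is an $R^*$-bimodule. Since $\nabla$ is a section,
\begin{equation}\label{eq:resolve}
\textstyle\sum_{k,l}(m_k^**n_l^*)(x)\;m_k\otimes_Rn_l=x\qquad(x\in M\otimes_RN).
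\end{equation}

\begin{lemma}\label{lem:star}
The maps $\ell(\xi)=\sum\xi(u_i)v_i$ and $\ell'(\xi)=\sum u_i\xi(v_i)$ are anti-isomorphisms $R^*\to R$. The functor $M\mapsto M^*$ is a duality from $R$-bimodules to $R^*$-bimodules, and $*$ induces an isomorphism $M^*\otimes_{R^*}N^*\cong(M\otimes_RN)^*$.
\end{lemma}

\begin{proof}
The inverses of $\ell$ and $\ell'$ are $r\mapsto\phi(r\,-)$ and $r\mapsto\phi(-\,r)$. We have
\begin{equation}\label{eq:ell}
(\xi*f*\eta)(m)=f(\ell(\xi)\,m\,\ell'(\eta))\qquad(\xi,\eta\in R^*,\ f\in M^*).
\end{equation}
Together with associativity, this gives the first two claims. The last map is natural in the right $R$-module $M$ and is bijective for $M=R$. It is therefore bijective for every $M$, since $M$ is projective.
\end{proof}

\subsection{Weak bialgebras and their corepresentations}\label{sec:wba}

A \emph{weak bialgebra} is an algebra and coalgebra $H$ such that $\Delta$ is multiplicative and
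\begin{gather*}
\ep(abc)=\ep(ab_1)\ep(b_2c)=\ep(ab_2)\ep(b_1c),\\
\Delta^2(1)=(\Delta(1)\otimes1)(1\otimes\Delta(1))=(1\otimes\Delta(1))(\Delta(1)\otimes1).
\end{gather*}
The images of $\ep_s(h)=1_1\ep(h1_2)$ and $\ep_t(h)=\ep(1_1h)1_2$ are denoted by $H_s$ and $H_t$. A \emph{weak Hopf algebra} has, in addition, a linear map $S$ with $h_1S(h_2)=\ep_t(h)$, $S(h_1)h_2=\ep_s(h)$, and $S(h_1)h_2S(h_3)=S(h)$. A \emph{left comodule algebra} is an algebra $A$ with a multiplicative comodule structure $\lambda$ such that $\lambda(1)\in H_s\otimes A$. On the right, one requires $\rho(1)\in A\otimes H_t$.

We use the following standard facts; see \cite[Section~2]{BNS} and \cite[Proposition~2.3]{HWWW}.
\begin{itemize}
\item $H_s=\{1_1\xi(1_2):\xi\in H^*\}$ and $H_t=\{\xi(1_1)1_2:\xi\in H^*\}$ are subalgebras of the same finite dimension.
\item $\Delta(z)=z1_1\otimes1_2=1_1z\otimes1_2$ for $z\in H_t$.
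\item $\ep_t(h_1)h_2=h$ and $\ep(g\,\ep_t(h))=\ep(gh)$ for $g,h\in H$.
\item Weak bialgebra maps restrict to isomorphisms of counital subalgebras.
\end{itemize}
It follows that $\ep|_{H_t}$ is a normalized Frobenius form with tensor $\ep_t(1_1)\otimes1_2$. We say that $H$ is \emph{over $(R,\phi)$} if an identification $H_t=R$ with $\ep|_R=\phi$ is given. A \emph{map over $R$} is a weak bialgebra map that is the identity on $R$.

Let $H$ be over $(R,\phi)$. For $r,r'\in R$ and $g,h\in H$, the facts above give
\begin{equation}\label{eq:basic}
\textstyle\Delta(rhr')=rh_1r'\otimes h_2,\qquad \ep(gh)=\sum_i\ep(gu_i)\ep(v_ih).
\end{equation}
So every left $H$-comodule $M$ has an \emph{induced} bimodule structure, with
\[rmr'=\ep(rm_{[-1]}r')\,m_{[0]},\qquad\lambda(rmr')=rm_{[-1]}r'\otimes m_{[0]},\]
and colinear maps are bimodule maps. A comodule structure on a given bimodule is \emph{compatible} if it induces the given bimodule structure. By \eqref{eq:basic},
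\begin{equation}\label{eq:truncate}
\ep(m_{[-1]}n_{[-1]})\,m_{[0]}\otimes n_{[0]}=\nabla(m\otimes_Rn).
\end{equation}
Thus the usual monoidal product of comodules \cite{BCJ} is $M\otimes_RN$, with coaction $m\otimes_Rn\mapsto m_{[-1]}n_{[-1]}\otimes(m_{[0]}\otimes_Rn_{[0]})$. The unit object is $(R,\Delta)$.

The \emph{coefficients} of a finite-dimensional comodule $M$ are the elements $c(m,f)=m_{[-1]}f(m_{[0]})$, for $m\in M$ and $f\in M^*$. The comodule axioms and \eqref{eq:truncate} give
\begin{equation}\label{eq:coeff}
\begin{gathered}
\textstyle\Delta c(m,f)=\sum_kc(m,m_k^*)\otimes c(m_k,f),\qquad\ep(c(m,f))=f(m),\\
c(m,f)\,c(n,g)=c(m\otimes_Rn,f*g),\qquad c(r,\phi)=r.
\end{gathered}
\end{equation}
Left comodule structures on $M$ correspond bijectively to right comodule structures on $M^*$, by $\rho(f)=\sum_km_k^*\otimes c(m_k,f)$. By \eqref{eq:coeff}, the map $c(1,-):R^*\to H_s$ is a right colinear algebra map. It is surjective, hence bijective.

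\subsection{Face algebras of bimodules}\label{sec:face}

We now turn \eqref{eq:coeff} into a definition.

\begin{definition}[$M_w$, $\fH_\phi(\bM)$, $\fH_\phi(\bM;\Theta)$]\label{def:face}
Let $\bM=(M_\nu)$ be a family of $R$-bimodules. For a word $w=\nu_1\cdots\nu_n$, put $M_w=M_{\nu_1}\otimes_R\cdots\otimes_RM_{\nu_n}$, with $M_\emptyset=R$. Let $\fH_\phi(\bM)=\bigoplus_wM_w\otimes M_w^*$, write $[m,f]$ for $m\otimes f$, and set
\begin{gather*}
[m,f][n,g]=[m\otimes_Rn,f*g],\qquad1=[1,\phi],\\
\textstyle\Delta[m,f]=\sum_k[m,m_k^*]\otimes[m_k,f],\qquad\ep[m,f]=f(m).
\end{gather*}
Let $\Theta$ be a set of bimodule maps $\theta:M_w\to M_{w'}$. Then $\fH_\phi(\bM;\Theta)$ is the quotient of $\fH_\phi(\bM)$ by the ideal $J$ generated by the elements
\begin{equation}\label{eq:rel}
[\theta(m),f]-[m,f\theta]\qquad(\theta\in\Theta,\ m\in M_w,\ f\in M_{w'}^*).
\end{equation}
\end{definition}

For $R=\kk Q_0$, we have $\phi(e_i)=1$, and $\fH_\phi(\kk Q_1)=\fH(Q)$ with $x_{a,b}=[a,b^*]$.

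\begin{proposition}\label{prop:face}
\begin{enumerate}[(a),font=\upshape]
\item $\fH_\phi(\bM;\Theta)$ is a weak bialgebra over $(R,\phi)$. The ideal $J$ is spanned by the elements \eqref{eq:rel} for the maps $\id\otimes_R\theta\otimes_R\id$ with $\theta\in\Theta$.
\item For $H$ over $(R,\phi)$, maps $\fH_\phi(\bM;\Theta)\to H$ over $R$ correspond bijectively to families of compatible $H$-comodule structures on the $M_\nu$ for which every $\theta\in\Theta$ is colinear.
\item Every weak bialgebra $B$ over $(R,\phi)$ is isomorphic to some $\fH_\phi(\bM;\Theta)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) The algebra $\fH_\phi(\bM)$ is a direct sum of matrix coalgebras, and $\Delta$ is multiplicative by \eqref{eq:resolve}. On the triple $[m,f]$, $[n,g]$, $[m',f']$, all three sides of the counit axiom equal $\sum_{i,j}f(mu_i)\,g(v_inu_j)\,f'(v_jm')$. The unit axiom follows from
\[[r,\phi][1,\xi]=[r,\xi]=[1,\xi][r,\phi]\qquad(r\in R,\ \xi\in R^*).\]
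The formula for $\Delta(1)$ shows that $r\mapsto[r,\phi]$ identifies $R$ with the target counital subalgebra.

Since $\theta$ is a bimodule map, $g*(f\theta)*g'=(g*f*g')(\id\otimes_R\theta\otimes_R\id)$. The products $g*f*g'$ span the dual of the target of this map, by Lemma~\ref{lem:star}. This gives the spanning set of $J$. For any linear map $\theta$, the element $j(m,f)$ in \eqref{eq:rel} is killed by $\ep$, and
\[\textstyle\Delta j(m,f)=\sum_lj(m,n_l^*)\otimes[n_l,f]+\sum_k[m,m_k^*]\otimes j(m_k,f)\]
for bases $\{m_k\}$ of $M_w$ and $\{n_l\}$ of $M_{w'}$. So $J$ is a biideal. It meets $R$ trivially, because $\ep(J)=0$ and $\phi$ is a Frobenius form.

(b) Given the comodule structures, $[m,f]\mapsto c(m,f)$ is a map over $R$ on $\fH_\phi(\bM)$, by \eqref{eq:coeff}. It kills $J$ exactly when every $\theta$ is colinear. Conversely, $m\mapsto\sum_k[m,m_k^*]\otimes m_k$ is a compatible coaction on $M_w$ with coefficients $[m,f]$. It equals $\Delta$ on $R$, and by \eqref{eq:resolve} it is the monoidal product of the coactions on the factors of $M_w$. Pushing these coactions forward gives the inverse correspondence.

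(c) Let $\bM$ consist of all finite-dimensional subcoalgebras $C\subseteq B$, viewed as left comodules, and let $\Theta$ consist of all colinear maps $M_w\to M_{w'}$. By (b), there is a map $\pi:\fH_\phi(\bM;\Theta)\to B$ with $\pi[b,\ep|_C]=b$, and it is surjective. If $C$ contains the coefficients of $M_w$, then $c(-,f):M_w\to C$ is colinear, so $[m,f]=[c(m,f),\ep|_C]$. Hence every element has the form $[b,\ep|_C]$ for some large $C$, and $\pi$ is injective.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:general}\textup{(b)}]
Choose a finite-dimensional subcoalgebra $C$ that generates $B$. As a bimodule over $B_t=\kk^n$, the comodule $C$ is $\kk Q_1$ for a finite quiver $Q$. Proposition~\ref{prop:face}(b) gives a map $\fH(Q)\to B$ whose image contains $C$, so it is surjective. Finally, a commutative separable algebra over an algebraically closed field is isomorphic to $\kk^n$.
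\end{proof}

\section{Universal linear coactions on graded algebras}\label{sec:universal}

In this section, we construct the UQSGds of an algebra $A$ as in Hypothesis~\ref{hyp:A}. A base preserving right coaction of $H$ is the same as a base preserving left coaction of $H^{\cop}$. So each statement about left coactions has a right-hand version.

\subsection{One-sided coactions}

\begin{lemma}\label{lem:type}
Let $\lambda$ be a left coaction of $H$ on $A$, and let $\iota:R\to H_t$ be an isomorphism of comodule algebras. Then
\begin{equation}\label{eq:bilinear}
\lambda(rar')=(\iota(r)\otimes1)\,\lambda(a)\,(\iota(r')\otimes1)\qquad(r,r'\in R,\ a\in A).
\end{equation}
Moreover, $\iota$ is determined by $\lambda$. If $\pi:H\to H'$ is a weak bialgebra map, then $(\pi\otimes\id)\lambda$ is base preserving, with isomorphism $\pi\iota$.
\end{lemma}

\begin{proof}
Colinearity of $\iota$ and the formula for $\Delta$ on $H_t$ give $\lambda(r)=(\iota(r)\otimes1)\lambda(1)=\lambda(1)(\iota(r)\otimes1)$. As $\lambda$ is multiplicative, \eqref{eq:bilinear} follows. In particular, $\iota^{-1}(z)=(\ep\otimes\id)((z\otimes1)\lambda(1))$, which determines $\iota$. The last claim holds because $\pi$ restricts to an isomorphism $H_t\to H'_t$.
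\end{proof}

The normalized Frobenius form $\phi=\ep\iota$ on $R$ is the \emph{type} of $\lambda$. We use $\iota$ to regard $H$ as a weak bialgebra over $(R,\phi)$. By the lemma, a weak bialgebra map that intertwines two base preserving coactions preserves the type and is a map over $R$.

\begin{proposition}\label{prop:left}
Let $\phi$ be a normalized Frobenius form on $R$, and let $\mu_{m,n}:A_m\otimes_RA_n\to A_{m+n}$ be the multiplication. Then
\[\cO^{\lf}_\phi(A):=\fH_\phi\big((A_n)_{n\ge1};\,\{\mu_{m,n}\}_{m,n\ge1}\big)\]
is universal for base preserving left coactions of type $\phi$. Likewise, $\cO^{\rt}_\phi(A):=\cO^{\lf}_\phi(A)^{\cop}$ is universal on the right.
\end{proposition}

\begin{proof}
Let $H$ be over $(R,\phi)$. A coaction on $A$ with $\iota=\id$ restricts to $\Delta$ on $A_0$. By \eqref{eq:bilinear}, it restricts to a compatible coaction on each $A_n$. Conversely, take compatible coactions on the $A_n$ for $n\ge1$, and take $\Delta$ on $A_0$. Their sum $\lambda$ satisfies $\lambda(1)\in H_s\otimes A$. It is multiplicative exactly when all $\mu_{m,n}$ are colinear, and this is automatic if $m=0$ or $n=0$. Now apply Proposition~\ref{prop:face}(b).
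\end{proof}

\begin{remark}
By Proposition~\ref{prop:face}(a), $\cO^{\lf}_\phi(A)$ is graded by the total degree of a word. The dual of its $n$-th component consists of the families of linear endomorphisms of the spaces $A_{n_1}\otimes_R\cdots\otimes_RA_{n_l}$, indexed by the compositions of $n$, that commute with multiplication of adjacent factors.
\end{remark}

\begin{remark}
Local finiteness cannot be dropped. Take $A=\kk\langle t_1,t_2,\dots\rangle$ with $\deg t_j=1$. Under a universal coaction, $t_1$ would lie in a finite-dimensional subcomodule $U$, and $U$ would be stable under every coaction. The automorphism exchanging $t_1$ with some $t_j\notin U$ shows that this is impossible.
\end{remark}

\subsection{Transposed coactions}

\begin{definition}[admissible forms]\label{def:adm}
The family $\beta=(\beta_n)_{n\in D}$ is \emph{admissible} if there are a normalized Frobenius form $\phi$ on $R$ and an algebra isomorphism $\gamma:R\to(R^*,*)$ such that
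\begin{equation}\label{eq:adm}
\beta_n(-,rbr')=\gamma(r)*\beta_n(-,b)*\gamma(r')\qquad(r,r'\in R,\ b\in A_n,\ n\in D).
\end{equation}
\end{definition}

For instance, the standard forms for $\kk Q/I$ are admissible, with $\gamma(e_i)=e_i^*$.

\begin{lemma}\label{lem:adm}
\begin{enumerate}[(a),font=\upshape]
\item An admissible family determines $(\phi,\gamma)$. If $\beta_0(-,1)$ is normalized, then $\phi=\beta_0(-,1)$ and $\gamma(r)=\beta_0(-,r)$.
\item Let $R$ be separable, with an anti-automorphism $\omega$ fixing its center $Z$ pointwise. For every $D$ and every normalized $\phi$, there is an admissible family with $\beta_0(-,1)=\phi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Put $\zeta=\beta_0(-,1)$. Then $\beta_0(-,r)=\gamma(r)*\zeta=\zeta*\gamma(r)$, so $\zeta$ is a central unit of $R^*$. By Lemma~\ref{lem:star}, $\zeta=\phi(z\,-)$ for a central unit $z$ of $R$. Thus $\zeta$ is a Frobenius form with tensor $\sum z^{-1}u_i\otimes v_i$. Multiplying the two factors gives $z^{-1}$, so $\zeta$ determines $z$, and then $\phi$. In turn, $\beta_0$ determines $\gamma$. If $\zeta$ is normalized, then $z=1$.

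(b) Put $\gamma=\ell^{-1}\omega$ and $\beta_0(-,r)=\gamma(r)$. For $n\ge1$, we need a bimodule isomorphism $A_n\to A_n^*$, where $R$ acts on $A_n^*$ through $\gamma$. For $z\in Z$, we have $\ell\gamma(z)=\ell'\gamma(z)=z$. By \eqref{eq:ell}, the action of $Z\otimes Z$ on $A_n^*$ is then the transpose of its action on $A_n$. So each central idempotent of the semisimple algebra $R\otimes R^{\op}$ has the same rank on both modules, and they are isomorphic.
\end{proof}

Given $(\phi,\gamma)$, identify $A_0$ with $R^*$ through $\gamma$, so that each $A_n$ is an $R^*$-bimodule. By Lemma~\ref{lem:star}, we have $A_n=N_n^*$ for $R$-bimodules $N_n$, with $N_0=R$. There are also unique bimodule maps
\[d_{m,n}:N_{m+n}\to N_m\otimes_RN_n\quad\text{with}\quad(b*b')\,d_{m,n}=bb'\qquad(b\in A_m,\ b'\in A_n).\]
For $n\in D$, define the linear map $\theta_n:A_n\to N_n$ by $b(\theta_n(a))=\beta_n(a,b)$. Its transpose is $b\mapsto\beta_n(-,b)$. Hence \eqref{eq:adm} says exactly that each $\theta_n$ is an $R$-bimodule map, where the source $A_n$ has its original $R$-bimodule structure.

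\begin{proposition}\label{prop:trans}
If $A$ has a $\beta$-transposed pair of base preserving coactions, then $\beta$ is admissible. Conversely, if $\beta$ is admissible, then $\cO^{\tr}_\beta(A)$ exists and equals
\[\fH_\phi\big((A_n,N_n)_{n\ge1};\ \{\mu_{m,n},d_{m,n}\}_{m,n\ge1}\cup\{\theta_n\}_{n\in D}\big).\]
\end{proposition}

\begin{proof}
Let $H$ be over $(R,\phi)$, and let $\rho$ be a base preserving right coaction, with isomorphism $\kappa:R\to H_s$. Define the algebra isomorphism $\gamma:R\to R^*$ by $\kappa=c(1,\gamma(-))$, and form the $N_n$. Then $\rho$ corresponds to left coactions on the $N_n$. The coaction on $N_0=R$ is $\Delta$, since $\gamma$ is right colinear. By the right-hand version of \eqref{eq:bilinear},
\[c(x,rbr')=c(1,\gamma(r))\,c(x,b)\,c(1,\gamma(r'))\qquad(x\in N_n,\ b\in A_n).\]
Applying $\ep$ and \eqref{eq:coeff} gives $rbr'=\gamma(r)*b*\gamma(r')$ for the induced bimodule structure on $N_n$. That is, the coactions on the $N_n$ are compatible.

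Conversely, fix $\gamma$, and take compatible coactions on the $N_n$, with $\Delta$ on $N_0$. Let $\rho$ be the corresponding right comodule structure on $A$. Then $\rho(1)\in A\otimes H_t$ because $c(r,\phi)=r$, and $c(1,\gamma(-)):A_0\to H_s$ is a colinear algebra isomorphism. Take bases $\{b_k\}$ of $A_m$ and $\{b'_l\}$ of $A_n$. The equation $\rho(bb')=\rho(b)\rho(b')$ says that, for all $x\in N_{m+n}$,
\[\textstyle c(x,bb')=\sum_{k,l}(b_kb'_l)(x)\;c(b_k^*,b)\,c(b_l'^*,b').\]
The left side is $c(x,(b*b')d_{m,n})$. By \eqref{eq:coeff} and \eqref{eq:resolve}, the right side is $c(d_{m,n}(x),b*b')$. So $\rho$ is multiplicative exactly when all $d_{m,n}$ are colinear. This is automatic if $m=0$ or $n=0$.

Finally, \eqref{eq:transposed} reads $c(a,b\,\theta_n)=c(\theta_n(a),b)$, which is colinearity of $\theta_n$. Colinear maps are bimodule maps. Hence a $\beta$-transposed pair makes $\beta$ admissible, and by Lemma~\ref{lem:adm}(a) all such pairs yield the same $(\phi,\gamma)$. The universal property now follows from Proposition~\ref{prop:face}(b) and the proof of Proposition~\ref{prop:left}.
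\end{proof}

\begin{remark}
The forms, or bases, must be fixed independently of $H$. Indeed, the universal left coaction on $\kk\langle x,y\rangle$ has different transposes with respect to the bases $\{x,y\}$ and $\{x,x+y\}$. The two resulting pairs cannot both be induced from one transposed pair.
\end{remark}

\section{Universal quantum linear semigroupoids of tensor algebras and of quotients of path algebras}\label{sec:quotients}

In this section, we simplify the presentations above for algebras generated in degree one.

\begin{proof}[Proof of Theorem~\ref{thm:compute}]
(a) The maps $\mu_{m,n}$ are isomorphisms. By associativity, a compatible coaction on $V$ extends uniquely to the $A_n$ so that these maps are colinear. Thus $\cO^{\lf}_\phi(A)\cong\fH_\phi(V)$ by Proposition~\ref{prop:face}(b).

For $\beta$ as stated, Lemma~\ref{lem:adm}(a) gives $\theta_0=\id_R$. The maps $\theta_1$ and $d_{m,n}$ are isomorphisms, and the latter are coassociative. So the coaction on $V$ also extends uniquely to the $N_n$, and $\cO^{\tr}_\beta(A)\cong\fH_\phi(V)$.

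The right coaction of $\cO^{\tr}_\beta(A)$ has type $r\mapsto\gamma(r)(1)=\beta_0(1,r)$, so $\psi$ is normalized. Put $\beta^T_n(a,b)=\beta_n(b,a)$. A $\beta$-transposed pair for $H$ is the same as a $\beta^T$-transposed pair for $H^{\cop}$. Hence $\beta^T$ is admissible, with $\beta_0^T(-,1)=\psi$, and
\[\cO^{\tr}_\beta(A)\cong\cO^{\tr}_{\beta^T}(A)^{\cop}\cong\cO^{\lf}_\psi(A)^{\cop}=\cO^{\rt}_\psi(A).\]

(b) For $U=\kk Q_l\,I_n\,\kk Q_m$, we have $U^\perp=\kk Q_l\,I_n^\perp\,\kk Q_m$. So $\cI^{\lf}$ is the sum of the spaces $x_{U,U^\perp}$. Each of these is a coideal, being the annihilator of the algebra of endomorphisms that preserve $U$. Thus $\cI^{\lf}$ is a biideal, and so are $\cI^{\rt}$ and $\cI^{\tr}$.

Let $H$ have a base preserving left coaction on $\kk Q/I$. Its restriction to $\kk Q_1$ gives a map $\pi:\fH(Q)\to H$, and hence a coaction $a\mapsto\sum_b\pi(x_{a,b})\otimes b$ on $\kk Q$. The projection $\kk Q\to\kk Q/I$ is colinear on generators, so it is colinear. Therefore each $I_n$ is a subcomodule, which means that $\pi(x_{I_n,I_n^\perp})=0$. Conversely, if $\pi(\cI^{\lf})=0$, then the coaction descends to $\kk Q/I$. This proves the left case. The right case is the same, using $b\mapsto\sum_aa\otimes\pi(x_{a,b})$. A left and a right coaction are transposed exactly when they give the same map $\pi$, which proves the transposed case.

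The algebra $\fH(Q)$ is finitely generated and residually finite-dimensional. By Malcev's theorem \cite{Mal}, such an algebra is not isomorphic to a proper quotient of itself. So $\cO^*(\kk Q/I)\cong\fH(Q)$ if and only if $\cI^*=0$. This holds if and only if each $I_n$ is $0$ or $\kk Q_n$, that is, $I=0$ or $I=\kk Q_{\ge N}$.
\end{proof}

\section{Universal quantum linear groupoids}\label{sec:Hopf}

In this section, we construct weak Hopf envelopes and finish the proof of Theorem~\ref{thm:exist}.

A \emph{dual} of a bimodule or comodule $M$ is an object $N$ with morphisms $\ev:M\otimes_RN\to R$ and $\coev:R\to N\otimes_RM$ satisfying the two zigzag identities. Duals are unique up to a unique isomorphism respecting these maps. Every bimodule has a dual $M^\vee$, since $R$ is semisimple. Every finite-dimensional left comodule over a weak Hopf algebra $H$ has a dual, by \cite[Proposition~2.7]{Pf} applied to $H^{\op,\cop}$.

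Given a basis $\{m_k\}$ of $M$, write $\nabla\coev(1)=\sum_kn_k\otimes m_k$. The zigzag identities and Definition~\ref{def:frob} give
\[\textstyle\sum_k\phi(\ev(m\otimes_Rn_k))\,m_k=m,\qquad\sum_kn_k\,\phi(\ev(m_k\otimes_Rn))=n.\]
So $\{n_k\}$ is the basis of $N$ dual to $\{m_k\}$ under the pairing $\phi\,\ev$.

\begin{lemma}\label{lem:inverse}
Let $H$ be over $(R,\phi)$, and let $M$ be a finite-dimensional comodule with dual $N$. Put $X_{kl}=c(m_k,m_l^*)$ and $Y_{lk}=c(n_k,n_l^*)$.
\begin{enumerate}[(a),font=\upshape]
\item We have $XY=\ep_t(X)$, $YX=\ep_s(X)$, and $YXY=Y$.
\item If matrices $X',Y'$ also satisfy these three equations, and $XP=PX'$ for a scalar matrix $P$, then $YP=PY'$. In particular, $Y=S(X)$ if $H$ is a weak Hopf algebra.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Since $\ev$ is colinear,
\[(XY)_{kj}=c(m_k\otimes_Rn_j,\phi\,\ev)=c(\ev(m_k\otimes_Rn_j),\phi)=\ev(m_k\otimes_Rn_j).\]
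This equals $\ep_t(X_{kj})$, because for all $r\in R$ we have
\[\phi(r\,\ep_t(X_{kj}))=\ep(rX_{kj})=m_j^*(rm_k)=\phi(r\,\ev(m_k\otimes_Rn_j)).\]
Since $\coev$ is colinear, $(YX)_{jl}=c(\coev(1),n_j^**m_l^*)=c(1,\xi)$ for $\xi=(n_j^**m_l^*)\coev$. Here $\xi(r)=m_l^*(m_jr)=\ep(X_{jl}r)$, so $c(1,\xi)=\ep_s(X_{jl})$. Finally,
\[\textstyle(YXY)_{jl}=c\big(\sum_kn_k\,\ev(m_k\otimes_Rn_l),\,n_j^*\big)=c(n_l,n_j^*)=Y_{jl}.\]

(b) Applying $\ep_t$ and $\ep_s$ to $XP=PX'$ gives $XYP=PX'Y'$ and $YXP=PY'X'$. Hence
\[YP=YXYP=YPX'Y'=YXPY'=PY'X'Y'=PY'.\qedhere\]
\end{proof}

\begin{proposition}\label{prop:envelope}
Let $B=\fH_\phi(\bM;\Theta)$. Put $M_\nu^{(0)}=M_\nu$ and $M_\nu^{(r+1)}=(M_\nu^{(r)})^\vee$. Let $\Theta'$ consist of $\Theta$ and the maps $\ev$, $\coev$ of all $M_\nu^{(r)}$. Then $G=\fH_\phi\big((M_\nu^{(r)})_{\nu,\,r\ge0};\Theta'\big)$ is the weak Hopf envelope of $B$.
\end{proposition}

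\begin{proof}
Each $M_\nu^{(r)}$ has a dual as a $G$-comodule, and therefore so does each word $M_w$ in these comodules. Let $X_w,Y_w$ be the matrices of Lemma~\ref{lem:inverse}. Define a linear map $\bigoplus_wM_w\otimes M_w^*\to G$ by $[m_k,m_l^*]\mapsto(Y_w)_{kl}$. By Proposition~\ref{prop:face}(a), the linear relations among the entries of the $X_w$ are spanned by equations $X_wP=PX_{w'}$, for matrices $P$ of colinear maps. By Lemma~\ref{lem:inverse}(b), our map descends to $S:G\to G$. By Lemma~\ref{lem:inverse}(a), $S$ is an antipode.

Let $B\to H$ be a map to a weak Hopf algebra. It makes $H$ a weak bialgebra over $(R,\phi)$ and gives compatible coactions on the $M_\nu$. Suppose that $M_\nu^{(r)}$ has a compatible coaction. Its dual as a comodule is also a dual as a bimodule. So $M_\nu^{(r+1)}$ has a compatible coaction making $\ev$ and $\coev$ colinear, and this coaction is unique by Lemma~\ref{lem:inverse}(b). By induction and Proposition~\ref{prop:face}(b), the map $B\to H$ extends uniquely to $G$.
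\end{proof}

Together with Proposition~\ref{prop:face}(c), this proves Proposition~\ref{prop:general}(a).

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
By Lemma~\ref{lem:type}, the weak Hopf envelope of a UQSGd has the same universal property among weak Hopf algebras. So (b) follows from Proposition~\ref{prop:left}, and (c) follows from Proposition~\ref{prop:trans} and Lemma~\ref{lem:adm}(b).

If $A_0$ is commutative and separable, then there is only one type by Lemma~\ref{lem:forms}, and (b) gives the four objects in (a). Conversely, suppose that one of them exists. Its coaction has a type $\phi$, so $A_0$ is separable. Every coaction induced from it has type $\phi$. But by (b), every normalized Frobenius form is the type of a weak Hopf algebra coaction, on either side. So $\phi$ is the only such form, and $A_0$ is commutative by Lemma~\ref{lem:forms}.
\end{proof}

\section{The universal quantum linear groupoid of a path algebra}\label{sec:path}

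In this section, we prove Theorem~\ref{thm:ADE}. We present $\fG(Q)$ [Section~\ref{sec:pres}], find elements of $\fH(Q)$ that vanish in it [Section~\ref{sec:vanish}], and build a module showing that there are no others [Section~\ref{sec:conn}].

\subsection{The presentation}\label{sec:pres}

Let $R=\kk Q_0$. For $r\in\N$, put $(s_r,t_r)=(s,t)$ if $r$ is even, and $(s_r,t_r)=(t,s)$ if $r$ is odd. Let $V^{(r)}$ be the bimodule with basis $p^{(r)}=e_{s_r(p)}\,p^{(r)}\,e_{t_r(p)}$, for $p\in Q_1$. Then $V^{(r+1)}$ is a dual of $V^{(r)}$, with
\[\textstyle\ev(p^{(r)}\otimes_Rq^{(r+1)})=\delta_{p,q}\,e_{s_r(p)},\qquad\coev(e_i)=\sum_{t_r(p)=i}p^{(r+1)}\otimes_Rp^{(r)}.\]
Let $\fG(Q)$ be the weak Hopf envelope of $\fH(Q)$. By Proposition~\ref{prop:envelope}, it is generated by orthogonal idempotents $x_{i,j}$ $(i,j\in Q_0)$ with sum $1$, and elements $x^{(r)}_{p,q}$ $(p,q\in Q_1,\ r\in\N)$, subject to
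\begin{align}
x_{s_r(p),s_r(q)}\;x^{(r)}_{p,q}\;x_{t_r(p),t_r(q)}&=x^{(r)}_{p,q},\label{eq:R1}\\
\textstyle\sum_{q:\,s_r(q)=j}\;x^{(r)}_{p,q}\,x^{(r+1)}_{p',q}&=\delta_{p,p'}\,x_{s_r(p),j},\label{eq:R2}\\
\textstyle\sum_{p:\,t_r(p)=i}\;x^{(r+1)}_{p,q}\,x^{(r)}_{p,q'}&=\delta_{q,q'}\,x_{i,t_r(q)}.\label{eq:R3}
\end{align}
The generators have the matrix comultiplication and counit. By Lemma~\ref{lem:inverse}, $S(x_{i,j})=x_{j,i}$ and $S(x^{(r)}_{p,q})=x^{(r+1)}_{q,p}$. The canonical map sends $x_{p,q}$ to $x^{(0)}_{p,q}$. Since the three UQSGds of $\kk Q$ equal $\fH(Q)$, the three UQGds equal $\fG(Q)$. This proves Theorem~\ref{thm:ADE}(a).

\subsection{Vanishing of face idempotents}\label{sec:vanish}

Let $\Gamma$ be a finite bipartite graph with adjacency matrix $C$. Its \emph{preprojective algebra} $\Pi$ is the path algebra of the doubled graph, modulo one relation for each vertex $j$: the sum of the paths that leave $j$ and return along the same edge is zero. Define polynomials by $U_{-1}=0$, $U_0=1$, and $U_{n+1}(y)=yU_n(y)-U_{n-1}(y)$. The next lemma is well known; see, e.g., \cite{MOV}. We recall a proof that works over every field.

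\begin{lemma}\label{lem:preproj}
Let $\Gamma$ be connected with Coxeter number $h$, and let $i$ be a vertex. Then $e_i\Pi_n\ne0$ if and only if $n\le h-2$. Moreover, $\dim_\kk e_i\Pi_ne_j=U_n(C)_{ij}$ for $0\le n\le h-1$.
\end{lemma}

\begin{proof}
Put $P_n=e_i\Pi_n$ and $P_{-1}=0$. The paths in $P_n$ all end on one side of $\Gamma$. Orient $\Gamma$ towards that side. Right multiplication then makes $P_{n-1}\oplus P_n$ a representation $F_n$ of this quiver. By the definition of $\Pi$, the space $P_{n+1}e_j$ is the cokernel of
\[\textstyle P_{n-1}e_j\longrightarrow\bigoplus_{\text{edges }j-j'}P_ne_{j'}.\]
So $F_{n+1}$ is obtained from $F_n$ by the reflection functors at all sources. For an indecomposable representation other than the simple one at the source $j$, the displayed map is injective and the reflection is indecomposable \cite[Section~1]{BGP}. If $F_n$ is indecomposable and $P_n\ne0$, this applies to each source in turn. Now $F_0$ is simple. By induction, the dimension formula holds up to and including the least $n$ with $P_n=0$, and for all $n$ if there is none.

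Let $\varrho$ be the spectral radius of $C$, with positive eigenvector $(y_j)$. In the range above, $\sum_j\dim(P_ne_j)\,y_j=U_n(\varrho)\,y_i$, so $P_n=0$ exactly when $U_n(\varrho)=0$. We have $\varrho=2\cos(\pi/h)$ if $h<\infty$, and $\varrho\ge2$ otherwise \cite[Section~1.4]{GHJ}. In the first case, $U_n(\varrho)=\sin((n+1)\pi/h)/\sin(\pi/h)$ vanishes first at $n=h-1$. In the second case, it never vanishes.
\end{proof}

Call a partition of $Q_0$ \emph{separating} if $x_{i,j}=0$ in $\fG(Q)$ whenever $i$ and $j$ lie in different classes.

\begin{lemma}\label{lem:split}
Let $\sigma,\tau$ be classes of a separating partition. Let $i$ and $j$ be vertices on the same side of $Q[\sigma,\tau]$ whose components have different Coxeter numbers. Then $x_{i,j}=x_{j,i}=0$ in $\fG(Q)$.
\end{lemma}

\begin{proof}
For each class $\upsilon$, put $e_\upsilon=\sum_{k\in\upsilon}e_k$. The coaction on $R$ is $e_k\mapsto\sum_lx_{k,l}\otimes e_l$, so $R=\bigoplus_\upsilon Re_\upsilon$ as comodules. Tensoring on both sides shows that $V^{(r)}=\bigoplus e_\upsilon V^{(r)}e_{\upsilon'}$ as comodules. Put $E_r=e_\sigma V^{(r)}e_\tau$ for even $r$, and $E_r=e_\tau V^{(r)}e_\sigma$ for odd $r$. Composing $\coev$ with the projections gives colinear maps $R\to E_{r+1}\otimes_RE_r$. Their images are the spans of the preprojective relations of $Q[\sigma,\tau]$ at the vertices of one side.

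For $n\ge1$, let $M$ be the quotient of
\[E_{r+n-1}\otimes_R\cdots\otimes_RE_{r+1}\otimes_RE_r\]
by the images of these maps in all pairs of adjacent factors. Then $M$ is a comodule. As a bimodule, it is the part of $\Pi_n$ spanned by the paths starting on one side of $Q[\sigma,\tau]$. We choose the parity of $r$ so that this is the side of $i$ and $j$. Let $h_i,h_j$ be the two Coxeter numbers, say with $h_i>h_j$, and take $n=h_j-1$. Lemma~\ref{lem:preproj} gives $e_iM\ne0$ and $e_jM=0$.

The comodule $M$ has a dual $N$, and the image of $\ev:M\otimes_RN\to R$ is a subcomodule. As the pairing is nondegenerate, this image is spanned by the $e_k$ with $e_kM\ne0$. It contains $e_i$ and not $e_j$, so $x_{i,j}=0$. Finally, $x_{j,i}=S(x_{i,j})=0$.
\end{proof}

\begin{proposition}\label{prop:separating}
There is a partition of $Q_0$ that is both separating and uniform.
\end{proposition}

\begin{proof}
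The partition with one class is separating. Suppose that a separating partition is not uniform, and choose $Q[\sigma,\tau]$ with components of different Coxeter numbers. The Coxeter number cannot be constant on each of the two sides: an edge would force the two constants to agree, and without edges both equal $2$. Choose a side on which it is not constant, and split that class according to the Coxeter number. The new partition is strictly finer, and it is separating by Lemma~\ref{lem:split}. This process stops after fewer than $|Q_0|$ steps.
\end{proof}

\subsection{Generic connections}\label{sec:conn}

We construct a $\fG(Q)$-module by passing through an auxiliary forest. The quivers $P,P',T$ below may be infinite, but they have finitely many arrows at each vertex.

\begin{definition}[connection]
Let $K\supseteq\kk$ be a field. A \emph{connection} from $P$ to $P'$ is a $K$-vector space $W=\bigoplus_{i\in P_0,\,j\in P'_0}W_{i,j}$ with operators $x^{(r)}_{p,q}$ $(p\in P_1,\ q\in P'_1,\ r\in\N)$ satisfying \eqref{eq:R1}--\eqref{eq:R3}, where $x_{i,j}$ is the projection onto $W_{i,j}$.
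\end{definition}

Thus a connection from $Q$ to $Q$ is a $\fG(Q)$-module. Given \eqref{eq:R1}, the other two relations say that each block matrix
\begin{equation}\label{eq:block}
\big(x^{(r)}_{p,q}\big)_{p,q}:\ \bigoplus_{q:\,s_r(q)=j}W_{i,t_r(q)}\longrightarrow\bigoplus_{p:\,t_r(p)=i}W_{s_r(p),j}
\end{equation}
is invertible, and that the $(q,p)$ block of its inverse is $x^{(r+1)}_{p,q}$.

\begin{lemma}\label{lem:generic}
Let the $W_{i,j}$ be finite-dimensional spaces with fixed bases, such that all matrices \eqref{eq:block} are square. Choose matrices $x^{(0)}_{p,q}:W_{t(p),t(q)}\to W_{s(p),s(q)}$ whose entries, taken together, are algebraically independent over $\kk$. Then they extend to a connection.
\end{lemma}

\begin{proof}
Suppose that the $x^{(r)}_{p,q}$ have been defined, with algebraically independent entries. Each pair $(p,q)$ occurs in exactly one matrix \eqref{eq:block}. These finite square matrices are generic, hence invertible, and we define the $x^{(r+1)}_{p,q}$ as the blocks of their inverses. For any finite set of these matrices, the entries of the inverses generate the same field over $\kk$ as the original entries, and they are equal in number. So the new entries are again algebraically independent, and the induction continues.
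\end{proof}

\begin{lemma}\label{lem:compose}
Let $(W',y)$ be a connection from $Q$ to $T$, and let $(W'',z)$ be a connection from $T$ to $Q$. Then the following is a connection from $Q$ to $Q$:
\[\textstyle W_{i,j}=\bigoplus_{v\in T_0}W'_{i,v}\otimes_KW''_{v,j},\qquad x^{(r)}_{p,q}=\sum_{c\in T_1}y^{(r)}_{p,c}\otimes z^{(r)}_{c,q}.\]
\end{lemma}

\begin{proof}
Only finitely many terms act nontrivially on any vector, and \eqref{eq:R1} is clear. Using \eqref{eq:R2} first for $z$ and then for $y$, we get
\[\sum_{s_r(q)=j}x^{(r)}_{p,q}x^{(r+1)}_{p',q}=\sum_v\sum_{s_r(c)=v}y^{(r)}_{p,c}\,y^{(r+1)}_{p',c}\otimes z_{v,j}=\delta_{p,p'}\sum_vy_{s_r(p),v}\otimes z_{v,j}.\]
This is \eqref{eq:R2} for $x$. For \eqref{eq:R3}, use the relation for $y$ first and then the one for $z$.
\end{proof}

Uniformity is what allows us to choose dimensions for Lemma~\ref{lem:generic}.

\begin{lemma}\label{lem:forest}
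Let $\cP$ be a uniform partition. There are a quiver $T$ whose underlying graph is a forest, a surjective coloring $\chi:T_0\to\cP$, and a function $d:Q_0\times T_0\to\N$, such that $d(i,v)>0$ exactly when $i\in\chi(v)$, and
\begin{equation}\label{eq:balance}
\sum_{s(c)=v}d(i,t(c))=\sum_{t(p)=i}d(s(p),v),\qquad\sum_{t(c)=v}d(i,s(c))=\sum_{s(p)=i}d(t(p),v)
\end{equation}
for all $i\in Q_0$ and $v\in T_0$. Here, $c$ runs over $T_1$ and $p$ over $Q_1$.
\end{lemma}

\begin{proof}
Take classes $\sigma,\tau$. Let $C$ be the adjacency matrix of $Q[\sigma,\tau]$, and let $h$ be the common Coxeter number of its components. A \emph{$(\sigma,\tau)$-string} is a sequence of vertices $v_n$ for $0\le n\le h-2$, infinite if $h=\infty$. They are alternately called \emph{tails} and \emph{heads}, beginning with either. Tails have color $\sigma$ and heads have color $\tau$. Consecutive vertices are joined by one arrow, from the tail to the head.

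Regard $d_n=d(-,v_n)$ as a vector on $Q[\sigma,\tau]$, supported on the $\sigma$-side for a tail and on the $\tau$-side for a head. Given $d_0$, positive on its side, we put $d_n=U_n(C)d_0$. By Lemma~\ref{lem:preproj}, $U_n(C)$ has nonnegative entries and no zero row for $n\le h-2$. It preserves or exchanges the two sides according to the parity of $n$. So each $d_n$ is positive on its side. The same lemma gives $U_{h-1}(C)=0$ if $h<\infty$. Hence, omitting terms for vertices that do not exist,
\begin{equation}\label{eq:string}
d_{n-1}+d_{n+1}=Cd_n\qquad(0\le n\le h-2).
\end{equation}

Now start with one vertex of each color $\sigma$, with $d=1$ on $\sigma$, and proceed in rounds. In each round, consider every existing vertex $v$, say of color $\sigma$, and every class $\tau$. If $v$ is not yet a tail of a $(\sigma,\tau)$-string, attach one with $v_0=v$ as a tail. If $v$ is not yet a head of a $(\tau,\sigma)$-string, attach one with $v_0=v$ as a head. All other vertices of the attached strings are new. Let $T$ be the union over all rounds.

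Then $T$ is a forest. For each $\tau$, a vertex $v$ of color $\sigma$ is a tail of exactly one $(\sigma,\tau)$-string and a head of exactly one $(\tau,\sigma)$-string. In particular, it meets finitely many arrows. For $i\in\tau$, the equations \eqref{eq:balance} are the $i$-th coordinates of \eqref{eq:string} for these two strings.
\end{proof}

\begin{proposition}\label{prop:independent}
For any uniform partition, the elements $x_{a,b}$ with $a$ and $b$ of the same color are linearly independent in $\fG(Q)$.
\end{proposition}

\begin{proof}
Take $T$ and $d$ from Lemma~\ref{lem:forest}, and put $W'_{i,v}=W''_{v,i}=K^{d(i,v)}$. Here, $K$ is the rational function field over $\kk$ in the entries of matrices $y^{(0)}_{p,c}$ and $z^{(0)}_{c,q}$ of the appropriate sizes. By \eqref{eq:balance}, all matrices \eqref{eq:block} for $W'$ and $W''$ are square. Lemmas~\ref{lem:generic} and~\ref{lem:compose} now give a $\fG(Q)$-module $W$. On it, $x_{a,b}$ acts as $\sum_cy_{a,c}\otimes z_{c,b}$. The sum is over the paths $c$ in $T$ of the same length as $a$, and $y_{a,c}=y^{(0)}_{a_1,c_1}\cdots y^{(0)}_{a_n,c_n}$, with $z_{c,b}$ defined likewise.

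Suppose that a combination $f=\sum\kappa_{a',b'}x_{a',b'}$ with coefficients in $\kk$ acts as zero. Fix paths $a,b$ of the same color and of length $n$. By \eqref{eq:balance}, if $Q$ has an arrow from $\sigma$ to $\tau$, then every vertex of $T$ of color $\sigma$ has an arrow to a vertex of color $\tau$. So $T$ has a path $c=c_1\cdots c_n$ with the color of $a$. Since $T$ is a forest, the arrows $c_k$ are distinct, and $c$ is the only path from $s(c)$ to $t(c)$. Therefore the component
\[W'_{t(a),t(c)}\otimes_KW''_{t(c),t(b)}\longrightarrow W'_{s(a),s(c)}\otimes_KW''_{s(c),s(b)}\]
of $f$ is $\sum\kappa_{a',b'}\,y_{a',c}\otimes z_{c,b'}$, summed over the paths $a',b'$ of length $n$ with the same endpoints as $a,b$, respectively.

If $n=0$, this component is $\kappa_{a,b}$ times the identity of a nonzero space. If $n\ge1$, its upper left entry is a polynomial in our indeterminates. The monomial
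\[\textstyle\prod_{k=1}^n\big(y^{(0)}_{a_k,c_k}\big)_{11}\big(z^{(0)}_{c_k,b_k}\big)_{11}\]
determines $a$ and $b$, because the $c_k$ are distinct. Its coefficient is therefore $\kappa_{a,b}$. In both cases, $\kappa_{a,b}=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ADE}\textup{(b), (c)}]
Let $\cP$ be separating and uniform [Proposition~\ref{prop:separating}]. If $i,j$ lie in one class of some uniform partition, then $x_{i,j}\ne0$ by Proposition~\ref{prop:independent}, so they lie in one class of $\cP$. Thus every uniform partition refines $\cP$.

If $a$ and $b$ have different $\cP$-colors, then $x_{a,b}$ lies in the ideal generated by some $x_{i,j}$ with $i,j$ in different classes. So it vanishes in $\fG(Q)$. The remaining $x_{a,b}$ stay linearly independent by Proposition~\ref{prop:independent}. This proves (b).

By the universal property of $\fG(Q)$, the weak bialgebra $\fH(Q)$ embeds in some weak Hopf algebra exactly when $\fH(Q)\to\fG(Q)$ is injective. By (b), this happens exactly when the partition with one class is uniform. This proves (c).
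\end{proof}

\begin{example}
\begin{enumerate}[(a)]
\item Suppose that every vertex of $Q$ has at least two incoming and two outgoing arrows. Then no component of the separated graph is a tree, so $\fH(Q)$ embeds in $\fG(Q)$.
\item Let $Q$ have two arrows $1\to2$ and one arrow $2\to1$. Although $Q$ is strongly connected, its separated graph has Coxeter numbers $\infty$ and $3$. Hence $x_{1,2}$ vanishes under every map from $\fH(Q)$ to a weak Hopf algebra.
\item The graph $A_{11}\sqcup D_7\sqcup E_6$ has a bipartition with sides of sizes $6+3+3$ and $5+4+3$. So it is the separated graph of a quiver $Q$ with $12$ vertices. All three Coxeter numbers equal $12$, and $\fH(Q)$ embeds in $\fG(Q)$ in every characteristic.
\end{enumerate}
\end{example}

\section{For further investigation}\label{sec:further}

One would like to describe the kernel of $\cO^{\lf}(A)\to\cG^{\lf}(A)$ for every $A$, as Theorem~\ref{thm:ADE} does for path algebras. We show that no such description can be effective.

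\begin{proposition}\label{prop:undecidable}
There is a finitely presented connected graded algebra $A$ such that no algorithm decides whether two monomials in the generators of $\cO^{\lf}(A)$ have the same image in $\cG^{\lf}(A)$.
\end{proposition}

\begin{proof}
By the Novikov--Boone theorem \cite[Chapter~12]{Rot}, there is a finitely presented group $G=\langle g_1,\dots,g_n\mid w_1,\dots,w_m\rangle$ with unsolvable word problem. After adding inverses to the generators, we may assume that the $w_j$ are positive words and that triviality of positive words is undecidable. Put $N=n+2$. Let $\Lambda$ be the graded monoid generated by central elements $u,v$ of degrees $N,N+1$ and elements $y_i$ of degree $N+1+i$, subject to
\[u^{N+1}=v^N,\qquad w_j(y)\,u^{d_j}=v^{d_j},\quad\text{where }d_j=\deg w_j(y).\]
Take $A=\kk\Lambda$. The generators have distinct degrees in $[N,2N)$, so each spans a homogeneous component. A bialgebra coaction on $A$ is therefore a choice of grouplike elements satisfying the relations of $\Lambda$. Thus $\cO^{\lf}(A)=\kk\Lambda$, and $\cG^{\lf}(A)$ is the group algebra of the universal group of $\Lambda$.

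Setting $z=vu^{-1}$ and $g_i=y_iz^{-\deg y_i}$ identifies this group with $G\times\langle z\rangle$. For a positive word $w$ with $d=\deg w(y)$, the monomials $w(y)u^d$ and $v^d$ then have the same image if and only if $w=1$ in $G$.
\end{proof}

Two problems about $\fG(Q)$ itself are not settled here.

\begin{question}
\begin{enumerate}[(1)]
\item Theorem~\ref{thm:ADE} gives a basis of the image of $\fH(Q)$. How does it extend to a basis of $\fG(Q)$?
\item Is the antipode of $\fG(Q)$ bijective exactly when all Coxeter numbers attached to the coarsest uniform partition are finite?
\end{enumerate}
\end{question}

\end{document}
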